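# Birefringent quasinormal modes of rapidly rotating black holes at any inclination and beyond first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curvature corrections to the field equations generically split each quasinormal frequency of a black hole into a doublet. For the Weyl–photon coupling on Kerr, this splitting is known to first order in the coupling: numerically in general, and analytically only for $|m|=\ell\gg1$. We lift both restrictions. Using a duality rotation, we show that at second order the parity even and parity odd couplings give the same doublet centre but different splittings. At large $\ell$, for any spin and any $m/\ell$, we sum all orders in the product of $\ell$ and the coupling into the rotation angle of a $2\times2$ ordinary differential equation. Its linear term gives the first order splitting in closed form. Off the equator, this disagrees with the prediction of the birefringent effective metrics, and at high spin it reverses sign. The same method gives the large $\ell$ gravitational doublets of the general quartic curvature theory. There, the splitting of the $m=0$ modes reverses at $a\approx0.70M$.

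## I. Introduction

A perturbed black hole settles down by radiating in its quasinormal modes (QNMs). In general relativity, their frequencies are fixed by the mass and spin of the hole, and the two polarizations of light, or of gravitational waves, share one spectrum. Corrections to the theory usually destroy this degeneracy, so the splitting between polarizations is a natural quantity to compute.

Effective field theory (EFT) organizes these corrections in powers of a length scale $L$. For a weak electromagnetic field on a vacuum background, the leading terms are

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R-\frac14F_{ab}F^{ab}+\frac{L^2}{12}\,C_{abcd}\big(\lambda_{(e)}F^{ab}+\lambda_{(o)}(\star F)^{ab}\big)F^{cd}\Big],\tag{1}
$$

where $C$ is the Weyl tensor. We combine the parity even and parity odd couplings into one small complex number,

$$
\lambda=(L/M)^2\,(\lambda_{(e)}+i\lambda_{(o)}).
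$$

Miguel [1] showed that, on a Kerr background, the QNM frequencies of (1) are $\omega_0\pm|\lambda|\,\omega_1$ to first order, and computed $\omega_1$ numerically up to nearly extremal spin. The theory is birefringent, with one effective metric for each polarization [2–4]. From the equatorial light rings of these metrics, [1] also obtained $\omega_1$ analytically for $|m|=\ell\gg1$.

Later work has concentrated on gravitational modes. First order shifts are available from expansions in the spin [5] and, for any spin, from numerics [6]. At large $\ell$, Cano and David treated the general quartic curvature theory on Schwarzschild and in the extremal Kerr throat [7]. Cano, David and van der Velde covered all spins and all $m/\ell$, but only for the quartic theory that has no birefringence [8]. The link between isospectrality and duality or chiral symmetry is studied in [9, 10]. To our knowledge, no analytic result covers a birefringent theory at general spin and inclination.

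That case contains a new effect. Along an inclined orbit in Kerr, the two axes of birefringence rotate relative to a parallel transported frame. A weak coupling cannot make the polarization follow them, so a mode does not propagate on either effective metric.

In this paper, we obtain four results.

1. For any $\ell$, $m$ and subextremal spin, a simple mode with $\omega_1\ne0$ becomes the doublet
$$
\omega^\pm=\omega_0\pm|\lambda|\,\omega_1+|\lambda|^2\omega_2\pm|\lambda|\,(\mathrm{Re}\,\lambda)\,\omega_3+O(\lambda^3),\tag{2}
$$
with coefficients independent of $\lambda$. We compute $\omega_3$ at large $\ell$ and find that it is not zero. Thus the equality of the parity even and parity odd spectra ends at second order.

2. For large $\ell$, at fixed $\mu=m/(\ell+\frac12)$ and fixed $g=|\lambda|\ell$, the spectrum is given by equation (17), to all orders in $g$. At this accuracy it depends only on $|\lambda|$, and the two shifts are equal and opposite.

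3. For small $g$, this gives $\omega_1$ in closed form, equation (19). The effective metrics are recovered for large $g$. They overestimate $\omega_1$ on every inclined orbit of a rotating hole, and they miss a reversal of its sign.

4. The same construction gives the gravitational doublets of the general quartic theory, equation (27).

Several ingredients are borrowed. The map $\lambda\to-\lambda$ under discrete duality is known from holography [11], and exact duality with nonminimal couplings was studied in [12]. The Weyl curvature seen by a null geodesic in Kerr is known from Penrose limits [13, 14]. Our quantization follows the ray construction of Yang et al. [15], with a rotation angle of the kind used for spinning particles [16]. Polarization transport with these couplings has been considered for lensing in [17, 18].

Equation (2) is derived order by order in perturbation theory. The large $\ell$ results are WKB expansions, as in [8, 15], and we do not prove bounds on their remainders. Numerical values are either quoted from [1] or are direct evaluations of our formulas. We use signature $(-,+,+,+)$ and units $G=c=1$. Modes are proportional to $e^{-i\omega t+im\phi}$.

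## II. Background material

### A. The Kerr spacetime and its photon orbits

We use Boyer–Lindquist coordinates, with $x=\cos\theta$ and

$$
\zeta=r-iax,\qquad\Sigma=|\zeta|^2,\qquad\Delta=r^2-2Mr+a^2 .
$$

A null geodesic with tangent $k^a$ has energy $\omega$, angular momentum $m$ and Carter constant $K$. In Mino time, $d/d\tau=\Sigma\,k^a\nabla_a$, it obeys

$$
\begin{aligned}
(dr/d\tau)^2&=\mathcal R:=P^2-K\Delta,\qquad P:=\omega(r^2+a^2)-am,\\
(dx/d\tau)^2&=\Theta:=K(1-x^2)-[m-a\omega(1-x^2)]^2,\\
dt/d\tau&=\mathcal T:=(r^2+a^2)P/\Delta+a(m-a\omega\sin^2\theta).
\end{aligned}\tag{3}
$$

A spherical orbit of radius $r_0$ has $\mathcal R=\mathcal R'=0$. This gives

$$
\beta:=\frac K{\omega^2}=\frac{4r_0^2\Delta}{(r_0-M)^2},\qquad
\frac P\omega=\frac{2r_0\Delta}{r_0-M},\qquad
\frac{\mathcal T}\omega=\Sigma+\frac{4Mr_0^2}{r_0-M},\tag{4}
$$

and $\Gamma^2:=\mathcal R''/2=\omega^2(4r_0^2-M\beta/r_0)$.

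Let $\Lambda$ be the Mino period of the polar motion, and let $\langle\cdot\rangle$ be the average over it. The period in $t$ is $T=\Lambda\langle\mathcal T\rangle$. Write $\Theta=a^2\omega^2(x_+^2-x^2)(x^2+x_-^2)$ and $x=x_+\sin\chi$. Then $d\tau\propto d\chi/\sqrt{x^2+x_-^2}$, and

$$
\langle x^2\rangle=x_-^2\Big(\frac{\mathsf E(q)}{\mathsf K(q)}-1\Big),\qquad
\langle\Sigma^{-1}\rangle=\frac{\Pi(-a^2x_+^2/r_0^2,\,q)}{r_0^2\,\mathsf K(q)}.\tag{5}
$$

Here $\mathsf K$, $\mathsf E$ and $\Pi$ are the complete elliptic integrals with parameter $q=-x_+^2/x_-^2$. The motion is symmetric under $x\to-x$, so $\langle\Sigma\zeta^{-j}\rangle$ is real for every integer $j$.

At large $\ell$, the uncorrected QNMs are $\omega_0=\omega_R-i(n+\frac12)\gamma+O(\ell^{-1})$, with $\gamma=\Gamma/\langle\mathcal T\rangle$ [15]. The real part $\omega_R$ is the energy of the spherical orbit that satisfies

$$
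\oint k_\theta\,d\theta=2\pi\big(\ell-|m|+\tfrac12\big).\tag{6}
$$

### B. Hodge duals

We split complex two-forms as $F=F^++F^-$, with $\star F^\pm=\pm iF^\pm$, and split the Weyl tensor in the same way. Define

$$
(W^\pm F)_{ab}=\tfrac13M^2\,C^\pm_{abcd}F^{cd}.
$$

The operator $W^\pm$ acts on $F^\pm$ and annihilates $F^\mp$. We choose the orientation so that $C^+$ corresponds to the unprimed Weyl spinor. The other choice only reverses $\lambda_{(o)}$.

In Kerr, $W^+$ has eigenvalues $4w,-2w,-2w$, where $w=M^3/(3\zeta^3)$. Therefore, on self-dual forms,

$$
(W^+)^2=2w\,W^++8w^2.\tag{7}
$$

### C. A global polarization frame

In a principal dyad, the Weyl spinor is $\Psi_{ABCD}=-6M\zeta^{-3}o_{(A}o_B\iota_C\iota_{D)}$, and $\kappa_{AB}=\zeta\,o_{(A}\iota_{B)}$ is a Killing spinor. Write $k^a=\xi^A\bar\xi^{A'}$. If $\xi$ is parallel transported along a null geodesic, then $\kappa_{AB}\xi^A\xi^B$ is constant [19], and its squared modulus is $K/2$.

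For $K>0$, we can therefore fix the phase of $\xi$ by the algebraic condition

$$
\kappa_{AB}\xi^A\xi^B=\sqrt{K/2}.
$$

This determines $\xi$ up to sign. The polarization vector $e^a=\xi^A\bar\eta^{A'}$, with $\xi_A\eta^A=1$, is defined modulo $k^a$ and does not depend on that sign. It has three properties that we will need:

- it is a smooth, single valued function of position and momentum;
- it is invariant under $\partial_t$ and $\partial_\phi$;
- it is parallel along every null geodesic.

In this frame, the curvature seen by a ray is (compare [13])

$$
\Psi_0:=C_{abcd}k^ae^bk^ce^d=-6M\zeta^{-5}(\kappa_{AB}\xi^A\xi^B)^2=-3MK\zeta^{-5}.\tag{8}
$$

## III. Corrections to electromagnetic modes

We first put the equations of motion in a form that exhibits duality, and use it to derive (2). We then solve them at large $\ell$.

### A. Equations of motion

The field equations of (1) are $dF=0$ and $d\star H=0$, where

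$$
H^\pm=(1-\lambda^\pm W^\pm)F^\pm,\qquad\lambda^+=\lambda,\quad\lambda^-=\bar\lambda .
$$

In components of definite duality, they read $d(F^++F^-)=0$ and $d(H^+-H^-)=0$. Define $G^\pm=\frac12(F^\pm+H^\pm)$. Then $\frac12(F^\pm-H^\pm)=X^\pm G^\pm$, with

$$
X^\pm=\lambda^\pm W^\pm(2-\lambda^\pm W^\pm)^{-1}=\tfrac12\lambda^\pm W^\pm+\tfrac14(\lambda^\pm W^\pm)^2+\dots\tag{9}
$$

The sum and difference of the two equations are

$$
dG^+=-d(X^-G^-),\qquad dG^-=-d(X^+G^+).\tag{10}
$$

These are exact in $\lambda$, and they hold on any vacuum background. Rescaling $G^-$ by a constant $s$ preserves the QNM boundary conditions. Hence the spectrum is invariant under $(X^+,X^-)\to(s^{-1}X^+,\,sX^-)$.

### B. Mixed parity corrections at second order

Fix $m$. At $\lambda=0$, the two helicities $G^\pm$ decouple. Suppose that $\omega_0$ is a simple QNM frequency of each. As in [1], the coupling leaves the boundary conditions unchanged, and we apply degenerate perturbation theory to this pair of modes.

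Eliminating the remaining components gives a $2\times2$ matrix. By (10), each of its terms is a product in which $X^+$ and $X^-$ alternate. The diagonal entries contain equally many of each, and the off-diagonal entries contain one extra factor.

The parity transformation of Kerr preserves $\omega$ and $m$, and exchanges $(G^+,W^+)$ with $(G^-,W^-)$. Choose the two unperturbed modes to be parity images of each other. The frequency condition is then

$$
\det\begin{pmatrix}\omega-\omega_0-A(\lambda,\bar\lambda)&-B(\bar\lambda,\lambda)\\-B(\lambda,\bar\lambda)&\omega-\omega_0-A(\bar\lambda,\lambda)\end{pmatrix}=0,
$$

where (9) implies

$$
A=|\lambda|^2A_2(\omega)+O(\lambda^3),\qquad B=\lambda B_1(\omega)+\lambda^2B_2(\omega)+O(\lambda^3).
$$

Here $B_1$ is the helicity-flip matrix element of $\frac12W^+$, and $B_2$ is the same matrix element of $\frac14(W^+)^2$. If $B_1(\omega_0)\neq0$, we can take the square root:

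$$
\omega-\omega_0=|\lambda|^2A_2\pm|\lambda|\big[B_1(\omega)+(\mathrm{Re}\,\lambda)B_2\big]+O(\lambda^3).
$$

One iteration gives (2), with

$$
\omega_1=B_1,\qquad\omega_2=A_2+B_1\,\partial_\omega B_1,\qquad\omega_3=B_2,\tag{11}
$$

all evaluated at $\omega_0$.

Thus the centre of the doublet still depends only on $|\lambda|$ at second order. For a purely parity odd coupling, the splitting has no second order term. Furthermore, the two parity even branches determine $\omega_1$, $\omega_2$ and $\omega_3$, and with them the spectrum for every mixture of parities.

Equation (2) refers to the action (1) as it stands. Further EFT operators enter at order $L^4$, and they can remove the dependence on the phase of $\lambda$. For example, take

$$
H^\pm=(2-\lambda^\pm W^\pm)(2+\lambda^\pm W^\pm)^{-1}F^\pm .
$$

This follows from the real Lagrangian $-\frac14F_{ab}H^{ab}$, which agrees with (1) at order $L^2$. It has $X^\pm=\frac12\lambda^\pm W^\pm$ exactly. By the rescaling symmetry of (10), its spectrum depends only on $|\lambda|$ to all orders.

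### C. Eikonal limit

#### 1. Transport of the polarization

Let $\mathcal W=\lambda W^++\bar\lambda W^-$, regarded as a four index tensor. In Lorenz gauge, the equation of motion is

$$
\Box A_a+2\nabla^b\big(\mathcal W_{abcd}\nabla^cA^d\big)=0 .
$$

Insert $A_a=\mathcal A_ae^{iS}$, with $k_a=\nabla_aS=O(\ell)$, and hold $g=|\lambda|\ell$ fixed. At order $\ell^2$ we find $k^2=0$, so the rays are the null geodesics of Kerr. The gauge condition gives $k\cdot\mathcal A=0$. At order $\ell$,

$$
i\big(k^b\nabla_b+\tfrac12\nabla_bk^b\big)\mathcal A_a=\mathcal W_{abcd}k^bk^c\mathcal A^d.\tag{12}
$$

The component of $\mathcal A$ along $k$ is pure gauge, so we write $\mathcal A=\alpha_1e+\alpha_2\bar e$. The forms $k\wedge e$ and $k\wedge\bar e$ have opposite duality. The right hand side of (12) therefore only exchanges the two components. Since $e$ is parallel, (8) gives

$$
i\Big(\frac d{d\tau}+\frac12\Sigma\,\nabla_bk^b\Big)\alpha=U\alpha,\qquad
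U=\begin{pmatrix}0&\bar f\\f&0\end{pmatrix},\qquad f=\lambda M^3K\,\Sigma\,\zeta^{-5}.\tag{13}
$$

#### 2. Quantization

Take the spherical orbit fixed by (6), with $|\mu|<1$, and the phase

$$
S=-\omega_Rt+m\phi+S_\theta+S_r,\qquad S_\theta'=k_\theta,\qquad\Delta S_r'=\operatorname{sgn}(r-r_0)\sqrt{\mathcal R}.
$$

Because $\mathcal R$ has a double root, $S_r$ is smooth at $r_0$, and $\Delta S_r'=\Gamma(r-r_0)+\dots$. The rays travel away from $r_0$ on both sides. The wave is therefore ingoing at the horizon and outgoing at infinity. We also have

$$
\Sigma\,\nabla_bk^b=\partial_r(\Delta S_r')+\frac1{\sin\theta}\partial_\theta(\sin\theta\,S_\theta').
$$

A smooth amplitude vanishes at $r_0$ to some integer order $n\ge0$. We make the Ansatz

$$
\alpha=e^{-i\delta\omega\,t}\,|\sin\theta\,S_\theta'|^{-1/2}\big[(r-r_0)^nb(\tau)+O\big((r-r_0)^{n+1}\big)\big],
$$

where $\tau$ parametrizes the polar motion. The lowest order of (13) is

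$$
i\frac{db}{d\tau}+\big[\delta\omega\,\mathcal T+i(n+\tfrac12)\Gamma\big]b=Ub,\qquad r=r_0.\tag{14}
$$

Let $\mathcal M$ be the evolution matrix, over one period $\Lambda$, of

$$
i\frac{db}{d\tau}=|\lambda|M^3K\,\Sigma\begin{pmatrix}0&\bar\zeta^{-5}\\\zeta^{-5}&0\end{pmatrix}b,\qquad\zeta=r_0-iax(\tau).\tag{15}
$$

We have removed the phase of $\lambda$ by a constant diagonal change of basis. The generator is Hermitian and traceless, so $\mathcal M\in SU(2)$. Write its eigenvalues as $e^{\mp i\vartheta}$.

The field must be single valued around the polar cycle. The frame $e$ contributes no phase, by section II C. Each of the two turning points contributes the usual factor $e^{-i\pi/2}$ to both components. By (6), these factors cancel $\exp(i\oint k_\theta d\theta)$. Thus $b$ must be periodic, and (14) requires

$$
e^{i\delta\omega T-(n+\frac12)\Gamma\Lambda}\,\mathcal M\,b(0)=b(0).\tag{16}
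$$

The higher Taylor coefficients of $\alpha$ impose no further condition. The $j$th one solves an inhomogeneous periodic problem whose Floquet multipliers have modulus $e^{-j\Gamma\Lambda}\ne1$, so it is uniquely determined. Solving (16), we obtain

$$
\boxed{\;\omega^\pm=\omega_R-i\big(n+\tfrac12\big)\gamma\pm\frac\vartheta T+O(\ell^{-1}),\qquad\operatorname{tr}\mathcal M=2\cos\vartheta .\;}\tag{17}
$$

Shifting $\vartheta$ by $2\pi$ only relabels $\ell$, because $\partial\omega_R/\partial\ell=2\pi/T$.

The angle $\vartheta$ depends on $a/M$, $\mu$ and $g$. Hence the two properties found at first order in [1] persist for the leading term $\lambda^j\ell^j$ of every order: the phase of $\lambda$ drops out, and the shifts are opposite.

#### 3. The first order shift

For small $g$, we have $\mathcal M=1-i\oint U\,d\tau+O(g^2)$. Since $\langle\Sigma\zeta^{-5}\rangle$ is real, the term linear in $|\lambda|$ is

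$$
\omega_1=\mathcal Q+O(\ell^0),\qquad\mathcal Q:=\frac{M^3K\,\langle\Sigma\zeta^{-5}\rangle}{\langle\mathcal T\rangle}.\tag{18}
$$

The eigenvectors of $\oint U\,d\tau$ are the same for every orbit. A change of sign in $\mathcal Q$ is therefore a crossing of the two polarizations, and not a change of labels.

The average is evaluated in the appendix. The result is

$$
\boxed{\;\frac{\mathcal Q}{\omega_R}=\frac{M}{12\beta r_0^2}\;\frac{(16r_0^3-M\beta)\langle\Sigma\rangle-3M^2\beta^2r_0\langle\Sigma^{-1}\rangle}{\langle\Sigma\rangle+4Mr_0^2/(r_0-M)}\;}\tag{19}
$$

with the remaining averages given by (5).

On the equator, $\beta=r_0^3/M$, and (19) reduces to

$$
\frac{\mathcal Q}{\omega_R}=\frac{M^2(r_0-M)}{r_0^2(r_0+3M)}.
$$

This is the light ring result of [1]. For Schwarzschild, it equals $1/27$.

Validity of the EFT requires $\ell\ll M/L$, which forces $g\ll1$. Equation (19) is thus the relevant formula in the whole window $1\ll\ell\ll M/L$. For finite $g$, equation (17) describes the theory (1) taken at face value.

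#### 4. The effective metrics

For $g\gg1$, equation (15) is adiabatic. The eigenvalues $\pm|f|$ of $U$ never meet. The Berry phase is proportional to the winding of $\arg f$, which is zero. Therefore $\vartheta=\oint|f|\,d\tau+O(1/g)$ modulo $2\pi$, and the shifts become $\pm|\lambda|\mathcal Q_{\rm eff}$, with

$$
\mathcal Q_{\rm eff}=\frac{M^3K\langle\Sigma^{-3/2}\rangle}{\langle\mathcal T\rangle}.\tag{20}
$$

This is the prediction of the effective metrics of [1, 4]. Indeed, to first order their Hamiltonians are $\frac12k^2\pm|\lambda|M^3K|\zeta|^{-5}$.

Equation (20) averages $|f|$, whereas (18) averages $f$. The triangle inequality gives $|\mathcal Q|\le\mathcal Q_{\rm eff}$. Equality holds only if $ax\equiv0$, that is, for Schwarzschild or on the equator, which is where [1] used the effective metrics.

Elsewhere, the limits $\lambda\to0$ and $\ell\to\infty$ do not commute. For slow rotation, $r_0\simeq3M$ and $\langle x^2\rangle\simeq(1-\mu^2)/2$. Expanding both averages in $ax/r_0$, we find

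$$
\frac{\mathcal Q}{\mathcal Q_{\rm eff}}=1-\frac{25}{36}(1-\mu^2)\frac{a^2}{M^2}+O(a^3).
$$

#### 5. The second order splitting

By (11), $\omega_3$ is the first order shift produced by the replacement $W^+\to\frac12(W^+)^2$. From (7), this operator equals $wW^++4w^2$.

A multiple of the identity drops out of (12), because $k\wedge e$ is a null two-form. The replacement therefore multiplies $f$ by $w$, and

$$
\omega_3=\frac{M^6K\langle\Sigma\zeta^{-8}\rangle}{3\langle\mathcal T\rangle}+O(\ell^0).\tag{21}
$$

On the equator, $\omega_3/\omega_1\to M^3/(3r_0^3)$, which is nonzero for every spin.

We can check this against the exact Schwarzschild equations for real $\lambda$ [1, 20]. At large $\ell$, their potentials are the Maxwell potential multiplied by $[(1+2\lambda w)/(1-4\lambda w)]^{\pm1}$. The logarithm of this factor is $\pm6\lambda w(1+\lambda w+\dots)$. At $r=3M$, this gives $\omega_3/\omega_1=1/81$, as (21) predicts.

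#### 6. The damping rate

The imaginary part of $\omega_1$ is of order $\ell^0$. It follows from the usual continuation of the WKB quantization rule to a complex radial action [21].

The large $\ell$ expansion of $\omega_1$ is a sum of functions of the classical actions, homogeneous of degree $1,0,-1,\dots$. These functions are real for real actions, because the field equations come from a real Lagrangian. The radial action of a QNM is imaginary and of order one. Thus only the leading function, $\mathcal Q$, contributes to $\mathrm{Im}\,\omega_1$ at order $\ell^0$.

We need $\mathcal Q$ slightly away from the spherical orbit, where its averages include the radial cycle. Let $r_c$ be the minimum of $\mathcal R$, and set $\mathcal R_c=\mathcal R(r_c)$. The cycle surrounds the two nearby roots of $\mathcal R$. To first order in $\mathcal R_c$, the motion is harmonic, with $\langle(r-r_c)^2\rangle=-\mathcal R_c/\mathcal R''$. The identity $\langle\mathcal R'\rangle=0$ then fixes $\langle r-r_c\rangle$. For any function $h(r)$, we obtain

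$$
\langle h\rangle=\Big[h-\frac{\mathcal R_c}{2\mathcal R''}\Big(h''-\frac{\mathcal R'''}{\mathcal R''}h'\Big)\Big]_{r_c}+O(\mathcal R_c^2).\tag{22}
$$

Applying (22) to both averages in (18) defines $\mathcal Q(\omega,K)$ at fixed $m$.

Holding (6) fixed requires $dK/d\omega=-2a\langle m-a\omega\sin^2\theta\rangle$. The QNM lies at $\omega-\omega_R=-i(n+\frac12)\gamma$ along this curve. Hence

$$
\mathrm{Im}\,\omega_1=-\big(n+\tfrac12\big)\gamma\,\big(\partial_\omega-2a\langle m-a\omega\sin^2\theta\rangle\,\partial_K\big)\mathcal Q+O(\ell^{-1}).\tag{23}
$$

This vanishes for $a=0$. For the prograde equatorial orbit with $a=M/2$ and $n=0$, it gives $M\,\mathrm{Im}\,\omega_1=-2.04\times10^{-3}$. Both values agree with the Lyapunov exponents of [1]. The numerical value there for $\ell=m=3$ and $a=M/2$ is $-2.14\times10^{-3}$.

### D. Results

#### 1. Reversal of the splitting

The quantity $\mathcal Q_{\rm eff}$ is always positive. We now show that $\mathcal Q$ is not. Set $M=1$. By Jensen's inequality, $\langle\Sigma^{-1}\rangle\ge1/\langle\Sigma\rangle$. Thus (19) is negative whenever

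$$
(16r_0^3-\beta)\langle\Sigma\rangle^2<3\beta^2r_0.\tag{24}
$$

Take $a=0.99$ and $r_0=1.4$, an orbit with $\mu\approx0.6$. From (4), $\beta=6.8649$ and $am/\omega=1.9594$. Substitution shows that $\Theta<0$ at $x^2=5/8$, so $x_+^2<5/8$.

The weight $d\tau/d\chi$ decreases with $x^2$, which implies $\langle x^2\rangle\le x_+^2/2$. Hence $\langle\Sigma\rangle<2.27$. The left hand side of (24) is then below $191$, and the right hand side exceeds $197$.

Therefore $\mathcal Q<0$ on this orbit, whereas it is positive on both equatorial orbits. At $a=0.99M$, the leading splitting vanishes for at least two values of $\mu$, and there is a range of $\mu$ in which the two polarizations exchange order.

This suggests an origin for a feature seen numerically in [1]. The mode $\ell=m=1$, which has $\mu=2/3$, changes the sign of $\mathrm{Re}\,\omega_1$ between $a=0.99M$ and $a=0.999M$.

#### 2. Comparison with numerics

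Table I compares (19) and (20) with the data of [1] for $\ell=m=3$, that is, $\mu=6/7$. We located the orbits with the following approximate solution of (6) [15]:

$$
K\simeq(\ell+\tfrac12)^2+\tfrac12a^2\omega^2(1+\mu^2)-2am\omega .
$$

At such a low $\ell$, the comparison is only indicative. Nevertheless, (19) follows the rise and fall of the data, while the effective metrics are too large by more than a factor of three at $a=0.99M$.

| $a/M$ | 0 | 0.5 | 0.75 | 0.95 | 0.99 |
|---|---|---|---|---|---|
| $r_0/M$ | 3 | 2.413 | 1.996 | 1.448 | 1.205 |
| $100M\,\mathrm{Re}\,\omega_1$, from [1] | 2.46 | 3.64 | 4.31 | 3.63 | 1.92 |
| $100M\mathcal Q$, equation (19) | 2.5 | 3.5 | 4.1 | 3.3 | 1.6 |
| $100M\mathcal Q_{\rm eff}$, equation (20) | 2.5 | 3.8 | 5.3 | 7.6 | 7.0 |

*Table I. First order shift of the fundamental $\ell=m=3$ electromagnetic mode.*

#### 3. Near-extremal limit

Let $a\to M$ at fixed $\beta\in[M^2,4M^2)$, so that the orbit approaches the horizon. In terms of the surface gravity $\kappa$, equation (4) gives $r_0-M\simeq4M^3\kappa/\sqrt{4M^2-\beta}$. Therefore

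$$
\mathcal Q\simeq\kappa\,\frac{mM^2\beta}{2\sqrt{4M^2-\beta}}\,\langle\Sigma\zeta^{-5}\rangle .
$$

At large $\ell$, the correction to these slowly damped modes thus vanishes as $\sqrt{1-a/M}$. The numerics of [1] did not resolve this rate.

## IV. Corrections to gravitational modes

We now consider the general quartic curvature theory,

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R+\epsilon_1\mathcal I^2+\epsilon_2\tilde{\mathcal I}^2+\epsilon_3\mathcal I\tilde{\mathcal I}\big],
$$

where $\mathcal I=R_{abcd}R^{abcd}$ and $\tilde{\mathcal I}=R_{abcd}(\star R)^{abcd}$.

We use one published result, equation (18) and appendix A of [7] (see also [22]). Let $h_{ab}$ be a transverse traceless wave. The terms of the linearized equations with the most derivatives follow from the quadratic form

$$
k^2\,h\!\cdot\!h-64\big[\epsilon_1(E\!\cdot\!h)^2+\epsilon_2(\tilde E\!\cdot\!h)^2+\epsilon_3(E\!\cdot\!h)(\tilde E\!\cdot\!h)\big].\tag{25}
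$$

Here $E_{ab}=C_{acbd}k^ck^d$, and $\tilde E$ is built in the same way from $\star C$. All other corrections, including those of the background metric, carry fewer powers of $k$. They do not affect the leading large $\ell$ shift [8].

Write $h_{ab}=\alpha_1e_ae_b+\alpha_2\bar e_a\bar e_b$. Then

$$
h\!\cdot\!h=2\alpha_1\alpha_2,\qquad E\!\cdot\!h=\Psi_0\alpha_1+\bar\Psi_0\alpha_2,\qquad\tilde E\!\cdot\!h=i(\Psi_0\alpha_1-\bar\Psi_0\alpha_2).
$$

The Einstein term transports $h$ parallelly, as the Maxwell term did for $\mathcal A$. Varying (25) and using (8), we recover the transport equation (13), now with

$$
U=-288M^2K^2\begin{pmatrix}(\epsilon_1+\epsilon_2)\Sigma^{-4}&\bar\nu\,\Sigma\bar\zeta^{-10}\\\nu\,\Sigma\zeta^{-10}&(\epsilon_1+\epsilon_2)\Sigma^{-4}\end{pmatrix},\qquad\nu=\epsilon_1-\epsilon_2+i\epsilon_3.\tag{26}
$$

The quantization of section III C applies unchanged. To first order in the couplings, and to leading order in $\ell$,

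$$
\boxed{\;\omega^\pm-\omega_0=-\frac{288M^2K^2}{\langle\mathcal T\rangle}\Big[(\epsilon_1+\epsilon_2)\langle\Sigma^{-4}\rangle\pm|\nu|\,\langle\Sigma\zeta^{-10}\rangle\Big].\;}\tag{27}
$$

Two known limits test this formula. First, take $\epsilon_1=\epsilon_2$, $\epsilon_3=0$ and a prograde equatorial orbit with $\rho=r_0/M$. Then (27) equals

$$
-\frac{4608\,\epsilon_1m^3(\rho-1)}{M^7\rho^{11/2}(\rho+3)^4},
$$

which is equation (3.22) of [8]. Second, at $a=r_0=M$, the entries of $2U$ reproduce the two terms in equation (17) of [7], up to a constant phase convention for the polarization. That equation was derived in the extremal throat from the modified Teukolsky equation, so it is an independent check of the complex weight $\zeta^{-10}$.

The phase of $\zeta^{-10}$ varies twice as fast as that of $\zeta^{-5}$, and the splitting reverses at a much lower spin. Consider $m=0$, and set $y=r_0^2/(r_0^2+a^2)$. Equation (4) gives $r_0=M(4y-1)$. With $x=\sin\chi$, the weight in the average is $(1-a^2\cos^2\chi/\beta)^{-1/2}$.

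For a uniform weight, Laplace's integral for the Legendre polynomials gives

$$
\langle\zeta^{-j}\rangle_0=(r_0^2+a^2)^{-j/2}P_{j-1}(\sqrt y).
$$

Using $\Sigma\zeta^{-10}=2r_0\zeta^{-9}-\zeta^{-8}$, we find

$$
r_0^8\langle\Sigma\zeta^{-10}\rangle_0=\frac{y^{9/2}}{64}\big(6435y^4-13728y^3+9702y^2-2520y+175\big).\tag{28}
$$

At $y=0.94$, where $a=0.6973M$, this equals $0.0089$. At $y=15/16$, where $a=0.7101M$, it equals $-0.0116$.

On both orbits, the true weight lies in $[1,1.011]$, and $r_0^8|\Sigma\zeta^{-10}|\le1$. Replacing the weight by the midpoint of that interval changes the unnormalized average by at most $0.0055$. This cannot alter either sign. Hence the leading splitting of the $m=0$ gravitational modes reverses at a spin

$$
0.697<a/M<0.711,
$$

for any couplings with $\nu\neq0$.

## V. Discussion

In this paper, we extended the electromagnetic QNM spectrum of the Weyl–photon theory beyond first order, and obtained it analytically at large $\ell$ for every spin and inclination. The equivalence of the parity even and parity odd couplings is a consequence of duality. It holds for the leading eikonal terms at all orders and for the centre of the doublet at second order. It fails for the second order splitting.

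The main physical lesson is that local birefringence does not determine the splitting. Within the EFT regime, the splitting is a coherent average of a helicity-flip amplitude, and rotation gives this amplitude a varying phase. Estimates based on effective light cones discard that phase. For inclined modes of rapidly rotating holes, they can get both the size and the sign wrong.

For gravitational waves, the cancellation occurs at a spin typical of merger remnants. It affects only the leading term in $\ell$, so it does not restore exact isospectrality. The numerical methods of [6] could show how much of it survives at the low $\ell$ relevant to observations. We have not treated the cubic curvature operators, whose effect first appears at a lower order in $\ell$ than (25) retains.

## Appendix: The orbital average

Set $M=\omega=1$ and $z=iax$. From (3),

$$
(dz/d\tau)^2=-a^2\Theta=\mathcal R(z)-2\beta z .
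$$

The quartic $\mathcal R$ has a double root at $r_0$. In terms of $\zeta=r_0-z$,

$$
(d\zeta/d\tau)^2=-2\beta r_0+2\beta\zeta+c\,\zeta^2-4r_0\zeta^3+\zeta^4,\qquad c=4r_0^2-\beta/r_0 .
$$

Let $Z_j=\langle\zeta^{-j}\rangle$. The derivative of $\zeta^{-j}\,d\zeta/d\tau$ averages to zero, which gives

$$
2j\beta r_0Z_{j+1}-(2j-1)\beta Z_j-(j-1)cZ_{j-1}+(4j-6)r_0Z_{j-2}-(j-2)Z_{j-3}=0.\tag{A1}
$$

By reflection symmetry, $Z_1=r_0\langle\Sigma^{-1}\rangle$, $Z_{-1}=r_0$ and $Z_{-2}=2r_0^2-\langle\Sigma\rangle$. The cases $j=1,2,3$ of (A1) are

$$
\begin{aligned}
2\beta r_0Z_2&=\beta Z_1+\langle\Sigma\rangle,\\
4\beta r_0Z_3&=3\beta Z_2+cZ_1-2r_0,\\
6\beta r_0Z_4&=5\beta Z_3+2cZ_2-6r_0Z_1+1 .
\end{aligned}
$$

Since $\Sigma\zeta^{-5}=2r_0\zeta^{-4}-\zeta^{-3}$, the last two relations give

$$
3\beta\langle\Sigma\zeta^{-5}\rangle=\Big(2c+\frac{3\beta}{2r_0}\Big)Z_2+\Big(\frac c{2r_0}-6r_0\Big)Z_1 .
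$$

Eliminating $Z_2$ and $c$, and restoring $M$, we obtain

$$
\langle\Sigma\zeta^{-5}\rangle=\frac{(16r_0^3-M\beta)\langle\Sigma\rangle}{12M^2\beta^2r_0^2}-\frac{\langle\Sigma^{-1}\rangle}{4r_0}.
$$

Together with (4) and (18), this is (19). The same recurrence reduces $\langle\Sigma\zeta^{-8}\rangle$ and $\langle\Sigma\zeta^{-10}\rangle$ to the elliptic integrals (5).

## References

[1] F. S. Miguel, *EFT corrections to scalar and vector quasinormal modes of rapidly rotating black holes*, arXiv:2308.03832.

[2] I. T. Drummond and S. J. Hathrell, Phys. Rev. D **22**, 343 (1980).

[3] R. D. Daniels and G. M. Shore, Phys. Lett. B **367**, 75 (1996).

[4] A. B. Balakin and A. E. Zayats, Class. Quantum Grav. **35**, 065006 (2018).

[5] P. A. Cano, K. Fransen, T. Hertog and S. Maenaut, Phys. Rev. D **108**, 124032 (2023); P. A. Cano, L. Capuano, N. Franchini, S. Maenaut and S. H. Völkel, Phys. Rev. D **110**, 124057 (2024).

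[6] W. L. Boyce and J. E. Santos, arXiv:2603.10102.

[7] P. A. Cano and M. David, Phys. Rev. Lett. **134**, 191401 (2025), arXiv:2407.12080.

[8] P. A. Cano, M. David and G. van der Velde, arXiv:2509.08664.

[9] I. Bah, E. Berti, V. De Luca, B. Ganchev and D. Pereñiguez, arXiv:2605.03018.

[10] C. Weller, D. Li, P. Wagle, A. Laeuger, Y. Chen and N. Yunes, arXiv:2608.21532.

[11] R. C. Myers, S. Sachdev and A. Singh, Phys. Rev. D **83**, 066017 (2011).

[12] P. A. Cano and Á. Murcia, arXiv:2105.09868.

[13] T. J. Hollowood, G. M. Shore and R. J. Stanley, arXiv:0905.0771.

[14] K. Fransen, arXiv:2301.06999.

[15] H. Yang, D. A. Nichols, F. Zhang, A. Zimmerman, Z. Zhang and Y. Chen, Phys. Rev. D **86**, 104006 (2012).

[16] S. Keppeler, *Torus quantization for spinning particles*, arXiv:quant-ph/0207095.

[17] J. Rodal, arXiv:2603.21352.

[18] K. Jeong, J.-W. Kim and S. Lee, arXiv:2608.10871.

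[19] M. Walker and R. Penrose, Commun. Math. Phys. **18**, 265 (1970).

[20] S. Chen and J. Jing, Phys. Rev. D **88**, 064058 (2013).

[21] B. F. Schutz and C. M. Will, Astrophys. J. Lett. **291**, L33 (1985).

[22] A. Gruzinov and M. Kleban, Class. Quantum Grav. **24**, 3521 (2007).
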